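\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Nm}{\mathsf N}
\newcommand{\s}{\mathsf s}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Irreducible integers and their norms]{On extensions of number fields in which \\ irreducibility is determined by the norm}
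\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R27; 11R29, 11B75, 20M13}
\keywords{irreducible algebraic integers, norms, minimal zero-sum sequences, Galois action on class groups}

\begin{abstract}
Let $L/K$ be an extension of number fields. It has Property N if every integer of $L$ with the same norm as an irreducible integer is itself irreducible. In 1967, Bumby and Dade determined the quadratic fields with this property, and Bumby took up the problem for Galois extensions. We solve it for all Galois extensions. The criterion consists of an explicit list of actions of the Galois group on the class group and one equation for an index of unit groups. Then we turn to arbitrary extensions. If the ideal generated by the norm determines irreducibility, then the Hilbert class field of $L$ is Galois over $K$, although $L$ need not be.
\end{abstract}

\maketitle

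\section{Introduction} \label{1}

Let $L/K$ be an extension of algebraic number fields. Following Bumby \cite{Bu67}, we say that $L/K$ has \emph{Property} N if, for all $\alpha, \beta \in \mc O_L$,
\[
\alpha \ \text{is irreducible and} \ \Nm_{L/K}(\alpha) = \Nm_{L/K}(\beta) \quad \text{imply that} \quad \beta \ \text{is irreducible}.
\]
Starting from a problem of Niven and Zuckerman, Bumby and Dade \cite{Bu-Da67} asked which fields have this property, and they answered the question for quadratic fields. Bumby \cite{Bu67} studied it for Galois extensions. He showed that Property N strongly restricts the class group as a Galois module, and he investigated relative quadratic extensions by homological methods. To our knowledge, no necessary and sufficient condition has been available for arbitrary Galois groups.

In a Galois extension, two ideals have the same norm precisely if one arises from the other by replacing prime factors with conjugates. Questions on norms thereby become questions on sequences over the class group whose terms are weighted by automorphisms. We use this technique, which was developed in \cite{HK14, BMOS22, GHZ22} (see also \cite{Co-Ke25}). Property N requires more, because it refers to the equality of norms and not only of the ideals they generate. We keep track of the missing unit by attaching a homology class to each choice of weights.

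Our main objective is the characterization of all Galois extensions with Property N. Let $G$ be the class group of $L$ and let $\Gamma$ be the image of the Galois group in $\Aut(G)$. Property N holds if $\Gamma$ is trivial or $G \cong C_2^2$. In all other cases it holds if and only if $\Gamma = \{\pm 1\}$ or $\Gamma$ is a group of transvections, and a certain unit index is equal to $|H_1(\Gamma, G)|$ (Theorem \ref{4.2}). In Section \ref{3}, we settle the underlying combinatorial problem and compute $|H_1(\Gamma,G)|$. In Section \ref{4}, we transfer the result to number fields. Our first step (Lemma \ref{3.1}) is a restriction of the kind obtained in \cite{Bu67}. We claim no priority for this step, nor for the case $[L:K]=2$.

In Section \ref{5}, we drop the assumption that $L/K$ is Galois and compare norms up to units. We show that the resulting property forces the Hilbert class field of $L$ to be Galois over $K$, and we characterize it under additional assumptions (Theorem \ref{5.1}). This yields a non-Galois field with Property N (Remark \ref{5.2}). The non-Galois cases that remain open are listed in Problem \ref{5.3}.

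\section{Background on sequences and norms} \label{2}

For $a,b \in \Z$, we set $[a,b] = \{x \in \Z \colon a \le x \le b\}$, and $C_n$ is a cyclic group of order $n$. An elementary $2$-group $V$ is regarded as a vector space over $\F_2$, with dual space $V^*$. Throughout, $G$ is an additive finite abelian group.

\medskip
\noindent
{\bf Sequences.} A \emph{sequence} $S = g_1 \cdot \ldots \cdot g_\ell$ over $G$ is an element of the free abelian monoid with basis $G$. We write $\s(S) = g_1 + \ldots + g_\ell$, and $\Sigma(S)$ is the set of sums of the nonempty subsequences of $S$. We call $S$ \emph{zero-sum free} if $0 \notin \Sigma(S)$. A nonempty sequence with sum zero is \emph{minimal} if all its proper subsequences are zero-sum free.

\medskip
\noindent
{\bf Twists.} Let $\Gamma \subset \Aut(G)$ be a subgroup and let $I_\Gamma$ be the augmentation ideal of $\Z[\Gamma]$. The group $B = I_\Gamma \otimes_{\Z[\Gamma]} G$ is generated by the symbols $\{\sigma, g\} = (\sigma - 1) \otimes g$, with the defining relations
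\begin{equation} \label{relations}
\{\sigma, g+h\} = \{\sigma,g\} + \{\sigma,h\} \quad \text{and} \quad \{\sigma\tau, g\} = \{\sigma, \tau g\} + \{\tau, g\} \,.
\end{equation}
Let $\partial \colon B \to G$ be defined by $\partial\{\sigma,g\} = \sigma g - g$. The exact sequence $0 \to I_\Gamma \to \Z[\Gamma] \to \Z \to 0$ shows that $\Ker(\partial) = H_1(\Gamma,G)$.

The \emph{twist} of $S = g_1 \cdot \ldots \cdot g_\ell$ with \emph{weights} $\sigma_1, \ldots, \sigma_\ell \in \Gamma$ is the sequence $S' = (\sigma_1g_1) \cdot \ldots \cdot (\sigma_\ell g_\ell)$. Its \emph{defect} is
\[
\omega = \{\sigma_1,g_1\} + \ldots + \{\sigma_\ell, g_\ell\} \in B \,.
\]
The defect depends on the weights, and $\partial \omega = \s(S') - \s(S)$.

\begin{definition} \label{2.1}
A subgroup $R \subset H_1(\Gamma,G)$ is \emph{admissible} if every twist of a minimal zero-sum sequence with defect in $R$ is again minimal.
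\end{definition}

\begin{lemma} \label{2.2}
For a subgroup $R \subset H_1(\Gamma,G)$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $R$ is admissible.
\item[(b)] If $S$ is zero-sum free and $S'$ is a twist of $S$ with defect in $R$, then $\Sigma(S') \subset \Sigma(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\Longrightarrow$ (b) Appending a term with weight $1$ does not change the defect. Assume that there is some $t \in \Sigma(S') \setminus \Sigma(S)$. If $t \ne 0$, we append $-t$ to both sequences. Thus we may suppose that $S$ is zero-sum free and $S'$ is not. Now we append $-\s(S)$ to both. The first sequence becomes a minimal zero-sum sequence and the second does not, a contradiction.

(b) $\Longrightarrow$ (a) Let $U'$ be a twist of a minimal zero-sum sequence $U$, with weights $\sigma_1, \ldots, \sigma_\ell$ and defect in $R$. Replacing each $\sigma_i$ with $\sigma_\ell^{-1}\sigma_i$ changes the defect by $\{\sigma_\ell^{-1}, \s(U')\} = 0$ and does not affect the minimality of $U'$. So we may suppose that $\sigma_\ell = 1$. By (b), the first $\ell - 1$ terms of $U'$ form a zero-sum free sequence, whence $U'$ is minimal.
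\end{proof}

\noindent
{\bf Number fields.} Let $L/K$ be an extension of number fields and let $G$ be the class group of $L$. We write $[\mf a] \in G$ for the class of an ideal $\mf a$. Every class contains prime ideals. If $\alpha \mc O_L = \mf p_1 \cdot \ldots \cdot \mf p_\ell$ with prime ideals $\mf p_i$, then $\alpha$ is irreducible if and only if $[\mf p_1] \cdot \ldots \cdot [\mf p_\ell]$ is a minimal zero-sum sequence. For class field theory and Chebotarev's theorem we refer to \cite{Ne99}.

We say that $L/K$ has \emph{Property} $\mathrm N^*$ if $\beta \in \mc O_L$ is irreducible whenever $\Nm_{L/K}(\beta) \mc O_K = \Nm_{L/K}(\alpha) \mc O_K$ for some irreducible $\alpha \in \mc O_L$. Property $\mathrm N^*$ implies Property N. The two are equivalent if $\mc O_K^\times \cap \Nm_{L/K}(L^\times) = \Nm_{L/K}(\mc O_L^\times)$. For $K = \Q$, this is the case if $L$ is totally imaginary or has a unit of norm $-1$.

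\section{Twists of minimal zero-sum sequences} \label{3}

In this section, we determine all admissible subgroups (Theorem \ref{3.6}). An automorphism of $G$ will be called a \emph{transvection} if its group of fixed points is an elementary $2$-group of index two in $G$. We begin with the consequences of a single twist of length three.

\begin{lemma} \label{3.1}
Let $\sigma \in \Aut(G)$. For $a, g \in G$, let
\[
S_{a,g} = a \cdot (g-a) \cdot (\sigma g) \quad \text{and} \quad S_{a,g}' = (\sigma a) \cdot (\sigma g - \sigma a) \cdot g \,.
\]
Suppose that $\Sigma(S'_{a,g}) \subset \Sigma(S_{a,g})$ whenever $S_{a,g}$ is zero-sum free. Then $\sigma = \pm 1$, or $\sigma$ is a transvection, or $G \cong C_2^2$.
\end{lemma}

\begin{proof}
We have
\begin{equation} \label{subsums}
\Sigma(S_{a,g}) = \{a, \ g-a, \ g, \ \sigma g, \ a + \sigma g, \ (1+\sigma)g - a, \ (1+\sigma)g\} \,.
\end{equation}
If $a = -\sigma^{-1}g$, then $0 \in \Sigma(S'_{a,g})$, and hence $0 \in \Sigma(S_{a,g})$. By \eqref{subsums}, every $g \in G$ therefore satisfies $\sigma^2 g = g$ or $(1 + \sigma + \sigma^2)g = 0$. No group is the union of two proper subgroups, whence $\sigma^2 = 1$ or $1 + \sigma + \sigma^2 = 0$.

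Suppose that $\sigma \ne 1$, and let $a \in G$ with $\sigma a \ne a$. For every $g \in G$, the set \eqref{subsums} contains $0$ or $\sigma a$. This means that
\begin{equation} \label{list}
g \in \{0, \, a, \, \sigma a, \, a + \sigma a, \, -\sigma^{-1}a, \, a - \sigma^{-1}a\} \quad \text{or} \quad (1+\sigma)g \in \{0, \, a, \, \sigma a, \, a + \sigma a\} \,.
\end{equation}

\smallskip
\noindent
CASE 1: $1 + \sigma + \sigma^2 = 0$. Then $\sigma$ has order three, and $1 + \sigma = -\sigma^{-1}$. By \eqref{list},
\[
G = \{0, \, a, \, \sigma a, \, -\sigma a, \, -\sigma^2 a, \, a - \sigma^2 a\} \,.
\]
The only abelian group of order at most six with an automorphism of order three is $C_2^2$.

\smallskip
\noindent
CASE 2: $\sigma^2 = 1$. The group $F = \Ker(1+\sigma)$ contains $a - \sigma a \ne 0$. Since $(1+\sigma)g$ is fixed by $\sigma$, it differs from $a$ and $\sigma a$. Thus \eqref{list} yields
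\[
G = F \cup (a+F) \cup \{-\sigma a, \, a + \sigma a\} \,.
\]
If $a$ can be chosen in $F$, then $G = F$ and $\sigma = -1$. Otherwise, $\sigma$ fixes $F$ pointwise, so that $2F = 0$ and $F \ne G$. If $(G:F) \ge 3$, then $|F| = 2$ and $|G| = 6$, which forces $\sigma = -1$ and $F = G$. Hence $(G:F) = 2$, and $\sigma$ is a transvection.
\end{proof}

A nontrivial subgroup $\Gamma \subset \Aut(G)$ is a \emph{transvection group} if all its elements other than $1$ are transvections.

\begin{lemma} \label{3.2}
Every transvection group $\Gamma$ is of one of the following types.
\begin{enumerate}
\item[{\bf (I)}] There are an elementary $2$-group $F$ of index two in $G$ and a subgroup $D \subset F$ such that $\Gamma = \{\sigma_d \colon d \in D\}$, where $\sigma_d g = g$ for $g \in F$ and $\sigma_d g = g + d$ for $g \notin F$.
\item[{\bf (II)}] $G$ is an elementary $2$-group, and there are a nonzero $d \in G$ and a subgroup $X \subset (G/\langle d \rangle)^*$ with $|X| \ge 4$ such that $\Gamma = \{\sigma_\chi \colon \chi \in X\}$, where $\sigma_\chi g = g + \chi(g)d$.
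\end{enumerate}
\end{lemma}

\begin{proof}
A transvection has the form $g \mapsto g + \chi(g)d$, where $\chi \colon G \to \F_2$ is an epimorphism with elementary kernel and $0 \ne d \in \Ker(\chi)$. If all transvections in $\Gamma$ have the same $\chi$, then $\Gamma$ is of type (I). This always happens if $2G \ne 0$, for then $\Ker(\chi) = \{g \in G \colon 2g = 0\}$.

Let $2G = 0$, and let $\sigma, \sigma' \in \Gamma$ be distinct transvections, given by $(\chi,d)$ and $(\chi',d')$. Then $\sigma - \sigma' = \sigma'(\sigma'^{-1}\sigma - 1)$ has rank one, whence $\chi = \chi'$ or $d = d'$. If $\chi \ne \chi'$ for one such pair, then $d = d'$. The linear form of any transvection in $\Gamma$ differs from $\chi$ or from $\chi'$, and so all of them have the same $d$. Thus $\Gamma$ is of type (II).
\end{proof}

\begin{proposition} \label{3.3}
Let $2G \ne 0$ and $\Gamma = \{\pm 1\}$. Then $|H_1(\Gamma,G)| = (G:2G)$, and $R \subset H_1(\Gamma,G)$ is admissible if and only if $R = 0$.
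\end{proposition}

\begin{proof}
By \eqref{relations}, $\{-1,g\} \mapsto g$ identifies $B$ with $G$, and $\partial$ becomes multiplication by $-2$. This gives the order of $H_1(\Gamma,G)$. A twist changes the signs of a subsequence, and its defect is the sum of that subsequence. For a minimal zero-sum sequence, a twist with defect $0$ therefore changes all signs or none. Thus $R = 0$ is admissible.

Let $0 \ne f \in R$ and let $g \in G$ with $2g \ne 0$. Then $S = g \cdot (f-g)$ is zero-sum free, and changing both signs is a twist with defect $f$. Since $-g \notin \Sigma(S) = \{g, f-g, f\}$, Lemma \ref{2.2} shows that $R$ is not admissible.
\end{proof}

\begin{proposition} \label{3.4}
Let $\Gamma$ be of type {\rm (I)}, with $|G| = 2^r$ and $|\Gamma| = 2^k$.
\begin{enumerate}
\item $|H_1(\Gamma,G)| = 2^{k(r-1) - k(k+1)/2} \, |D \cap 2G|$.
\item The subgroup $R = 0$ is admissible.
\item No nonzero subgroup $R \subset H_1(\Gamma,G)$ is admissible.
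\end{enumerate}
\end{proposition}

\begin{proof}
We fix $g_0 \in G \setminus F$ and set $z = 2g_0 \in F$. Every $g \in G$ has a unique representation $g = \varepsilon g_0 + t$ with $\varepsilon \in [0,1]$ and $t \in F$, and then $2g = \varepsilon z$. We write $\{d,g\}$ for $\{\sigma_d,g\}$, and we set
\[
Q = (D \otimes F)/Q_0 \,, \quad \text{where} \quad Q_0 = \langle d \otimes (d+z) \colon d \in D \rangle \,.
\]
Expanding $(d+d') \otimes (d+d'+z)$, we see that $Q_0$ contains
\[
Q_1 = \langle d \otimes d' + d' \otimes d \colon d, d' \in D \rangle \,.
\]
Extending a basis of $D$ to a basis of $F$ shows that $Q_1$ has dimension $k(k-1)/2$ and is the kernel of the multiplication map from $D \otimes F$ to the symmetric algebra $\mathrm{Sym}(F)$.

\smallskip
1. We make $D \times Q$ into an abelian group by
\[
(d,q) + (d',q') = (d+d', \ q + q' + d \otimes d') \,.
\]
The assignment
\[
\Phi \{d, \varepsilon g_0 + t\} = (\varepsilon d, \ d \otimes t)
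\]
respects the first relation in \eqref{relations} because $d \otimes d = d \otimes z$ in $Q$. It respects the second one trivially if $\varepsilon = 0$, and for $\varepsilon = 1$ because
\[
\big(d, \, d \otimes (t+d')\big) + (d', \, d' \otimes t) = \big(d+d', \, (d+d') \otimes t\big) \,.
\]
So we obtain a homomorphism $\Phi \colon B \to D \times Q$.

In the other direction, $\{d,t\}$ is biadditive for $t \in F$, and $\{d, d+z\} = \{d, \sigma_d g_0\} + \{d,g_0\} = 0$. Hence $d \otimes t \mapsto \{d,t\}$ defines a homomorphism $\iota \colon Q \to \Ker(\partial)$. It is injective since $\Phi\iota(q) = (0,q)$. Modulo $\iota(Q)$, the symbol $\{d,g_0\}$ is additive in $d$, so that every element of $B$ is congruent to one such symbol. As $\partial\{d,g_0\} = d$, it follows that $H_1(\Gamma,G) = \iota(Q)$, and we identify this group with $Q$.

The group $Q_0/Q_1$ is isomorphic to the image of the additive map $D \to \mathrm{Sym}(F)$, $d \mapsto d(d+z)$. Its kernel is $D \cap \langle z \rangle = D \cap 2G$, and the formula follows.

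\smallskip
2. Let $U = g_1 \cdot \ldots \cdot g_\ell$ be a minimal zero-sum sequence, with $g_i = \varepsilon_i g_0 + t_i$. Consider a twist with weights $\sigma_{d_1}, \ldots, \sigma_{d_\ell}$ and defect $0$. Applying $\Phi$, we find $e_1, \ldots, e_m \in D$ such that
\begin{equation} \label{null}
\sum_i \varepsilon_i d_i = 0 \quad \text{and} \quad \sum_i d_i \otimes t_i = \sum_{i<j} \varepsilon_i\varepsilon_j \, d_i \otimes d_j + \sum_\nu e_\nu \otimes (e_\nu + z) \quad \text{in} \ D \otimes F \,.
\end{equation}
Let $\mc V$ be the set of all $J \subset [1,\ell]$ for which $\sum_{i \in J} \varepsilon_i$ is even. It is a vector space over $\F_2$ under symmetric difference, and it contains $[1,\ell]$. For $J, J' \in \mc V$, we set
\[
s(J) = \sum_{i \in J} g_i \in F \,, \qquad w(J) = \sum_{i \in J} \varepsilon_i d_i \in D \,, \qquad \langle J, J' \rangle = \sum_{i \in J \cap J'} \varepsilon_i \in \F_2 \,.
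\]
The map $w$ is linear and vanishes at $[1,\ell]$. The map $s$ vanishes only at $\emptyset$ and $[1,\ell]$, and
\begin{equation} \label{quadratic}
s(J + J') = s(J) + s(J') + \langle J,J' \rangle z \,.
\end{equation}
For $\lambda \in D^*$, the set $J_\lambda = \{i \colon \lambda(d_i) = 1\}$ lies in $\mc V$ by \eqref{null}, and $\langle J, J_\lambda \rangle = \lambda(w(J))$ for all $J \in \mc V$. We define a linear map $T \colon D^* \to D$ by
\[
T\lambda = \sum_{i<j} \varepsilon_i\varepsilon_j \lambda(d_i)d_j + \sum_\nu \lambda(e_\nu)e_\nu \,,
\]
and denote its transpose by $T^{\mathsf t} \colon D^* \to D$. We need two assertions.

\begin{enumerate}
\item[{\bf A1.}] $s(J_\lambda) = T\lambda + \lambda(T\lambda)z$ and $w(J_\lambda) = T\lambda + T^{\mathsf t}\lambda$ for all $\lambda \in D^*$.
\item[{\bf A2.}] $\Ker(T) = \Ker(T^{\mathsf t})$ and $w(\mc V) \subset T(D^*)$.
\end{enumerate}

{\it Proof of} {\bf A1.} Let $2n$ be the number of $i \in J_\lambda$ with $\varepsilon_i = 1$. Applying $\lambda \otimes 1$ to \eqref{null}, we get
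\[
s(J_\lambda) = nz + \sum_{i \in J_\lambda} t_i = T\lambda + \Big(n + \sum_\nu \lambda(e_\nu)\Big)z \,.
\]
Since $\lambda(T\lambda) = \binom{2n}{2} + \sum_\nu \lambda(e_\nu)$ and $\binom{2n}{2} \equiv n \bmod 2$, the first formula follows. Using $\sum_j \varepsilon_jd_j = 0$, we also obtain
\[
T\lambda + T^{\mathsf t}\lambda = \sum_{i \ne j} \varepsilon_i\varepsilon_j\lambda(d_i)d_j = \sum_i \varepsilon_i\lambda(d_i)d_i = w(J_\lambda) \,.
\]

{\it Proof of} {\bf A2.} Let $T\lambda = 0$. Then $s(J_\lambda) = 0$ by {\bf A1}, whence $J_\lambda$ is $\emptyset$ or $[1,\ell]$. Therefore $T^{\mathsf t}\lambda = w(J_\lambda) = 0$, and $\lambda(w(J)) = \langle J, J_\lambda \rangle = 0$ for all $J \in \mc V$. Since $T$ and $T^{\mathsf t}$ have the same rank, their kernels coincide. Thus $w(\mc V)$ is annihilated by $\Ker(T^{\mathsf t})$, which means that it lies in the image of $T$.

\smallskip
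Now let $Z \subset [1,\ell]$ with $\sum_{i \in Z} \sigma_{d_i}g_i = 0$. Then $Z \in \mc V$ and $s(Z) = w(Z)$. By {\bf A2}, this element equals $T\lambda$ for some $\lambda \in D^*$, and so $\langle Z, J_\lambda \rangle = \lambda(T\lambda)$. From \eqref{quadratic} and {\bf A1} we infer that $s(Z + J_\lambda) = 0$. Hence $Z + J_\lambda$ is $\emptyset$ or $[1,\ell]$, and
\[
T\lambda = w(Z) = w(J_\lambda) = T\lambda + T^{\mathsf t}\lambda \,.
\]
Thus $T^{\mathsf t}\lambda = 0$, and {\bf A2} gives $s(Z) = T\lambda = 0$. So $Z$ is $\emptyset$ or $[1,\ell]$, and the twist is minimal.

\smallskip
3. Let $0 \ne \omega \in R$. We use the following assertion.

\begin{enumerate}
\item[{\bf A3.}] There are a subgroup $F_0 \subset F$ and elements $f \in F \setminus F_0$ and $d \in D$ such that $d \notin F_0 + \langle f+z \rangle$ and $\omega$ has a representative in $d \otimes f + D \otimes F_0$.
\end{enumerate}

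{\it Proof of} {\bf A3.} Suppose first that $z \ne 0$. Let $\rho \in D \otimes F$ represent $\omega$. We regard its image $q \in \mathrm{Sym}(F)$ as a quadratic form on $F^*$. Assume that $q(\theta) = 0$ for all $\theta \in F^*$ with $\theta(z) = 1$, and let $(z, x_1, \ldots, x_{r-2})$ be a basis of $F$. A polynomial of degree at most two that vanishes on $\F_2^{r-2}$ is a linear combination of the $x_i^2 + x_i$. Therefore $q = u(u+z)$ for some $u \in F$. Now $q$ lies in the prime ideal of $\mathrm{Sym}(F)$ generated by $D$. After interchanging $u$ and $u+z$ if necessary, we thus have $u \in D$. But then $\rho \in u \otimes (u+z) + Q_1 \subset Q_0$, a contradiction. Hence there is $\theta \in F^*$ with $\theta(z) = q(\theta) = 1$. We take $F_0 = \Ker(\theta)$, $f = z$, and $d = (1 \otimes \theta)(\rho)$, and note that $\theta(d) = q(\theta) = 1$.

Suppose now that $z = 0$. Let $(x_1, \ldots, x_{r-1})$ be a basis of $F$ whose first $k$ elements generate $D$. Then $\omega$ is represented by a sum $\sum c_{ij} \, x_i \otimes x_j$ over the pairs with $i \le k$ and $i < j$, and $c_{ab} = 1$ for some such pair $(a,b)$. We take
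\[
F_0 = \langle x_j \colon j \ne a, b \rangle \,, \qquad f = x_b \,, \qquad d = \sum_i c_{ib}x_i \in x_a + F_0 \,.
\]
The summands with $j = b$ add up to $d \otimes f$, and those with $j \ne a,b$ lie in $D \otimes F_0$. A summand $x_i \otimes x_a$ is congruent to $x_a \otimes x_i \in D \otimes F_0$ modulo $Q_1$. This proves {\bf A3}.

\smallskip
Let $(y_1, \ldots, y_n)$ be a basis of $F_0$. Since $f \notin F_0$, the sequence
\[
S = g_0 \cdot (f - g_0) \cdot y_1 \cdot \ldots \cdot y_n
\]
is zero-sum free. We give its first two terms the weight $\sigma_d$. By {\bf A3}, the weights of the $y_j$ can be chosen such that the defect equals $\omega$. The twist contains the term $g_0 + d$, whereas
\[
\Sigma(S) \setminus F = g_0 + F_0 + \langle f+z \rangle
\]
does not contain this element. By Lemma \ref{2.2}, $R$ is not admissible.
\end{proof}

\begin{proposition} \label{3.5}
Let $\Gamma$ be of type {\rm (II)}, with $|G| = 2^r$ and $|\Gamma| = 2^k$. Then $|H_1(\Gamma,G)| = 2^{k(r-1)-1}$, and $R \subset H_1(\Gamma,G)$ is admissible if and only if $R = 0$.
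\end{proposition}

\begin{proof}
Let $\overline G = G/\langle d \rangle$. If $\chi(g) = 1$, then $\{\sigma_\chi, d\} = \{\sigma_\chi, \sigma_\chi g\} + \{\sigma_\chi,g\} = 0$. By \eqref{relations}, the map $\{\sigma_\chi,g\} \mapsto \chi \otimes \overline g$ therefore identifies $B$ with $X \otimes \overline G$. Since $\partial$ has image $\langle d \rangle$, we obtain the order of $H_1(\Gamma,G)$.

Let $S = g_1 \cdot \ldots \cdot g_\ell$ be zero-sum free, so that the $g_i$ are linearly independent. Consider a twist with defect $\sum_i \chi_i \otimes \overline{g_i} = 0$. The $\overline{g_i}$ satisfy at most one nontrivial linear relation. Hence either all $\chi_i$ vanish, or there are $\chi \in X$ and $J \subset [1,\ell]$ with $\sum_{i \in J} g_i = d$ such that $\chi_i = \chi$ for $i \in J$ and $\chi_i = 0$ for $i \notin J$. In the latter case, $\langle g_i \colon i \in J \rangle$ contains $d$ and so is mapped onto itself by $\sigma_\chi$. In both cases, the terms of the twist form a basis of $\langle g_1, \ldots, g_\ell \rangle$. By Lemma \ref{2.2}, $R = 0$ is admissible.

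Let $0 \ne \omega \in R$. We view $\omega \in X \otimes \overline G$ as an endomorphism of $\overline G$. Choose $g_1 \in G$ with $\omega(\overline{g_1}) \ne 0$, a linear form $\lambda$ with $\lambda(\overline{g_1}) = \lambda(\omega(\overline{g_1})) = 1$, and a basis $(\overline{g_2}, \ldots, \overline{g_{r-1}})$ of $\Ker(\lambda)$. Then $\omega = \sum_i \chi_i \otimes \overline{g_i}$ with $\chi_i \in X$ and $\chi_1 = \lambda \circ \omega$. Thus the zero-sum free sequence $S = g_1 \cdot \ldots \cdot g_{r-1}$ has a twist with defect $\omega$ that contains the term $g_1 + d \notin \Sigma(S)$. So $R$ is not admissible.
\end{proof}

\begin{theorem} \label{3.6}
Let $\Gamma \subset \Aut(G)$ and $R \subset H_1(\Gamma,G)$ be subgroups. Then $R$ is admissible if and only if one of the following conditions holds.
\begin{enumerate}
\item[(a)] $\Gamma$ is trivial or $G \cong C_2^2$.
\item[(b)] $\Gamma = \{\pm 1\}$ or $\Gamma$ is a transvection group, and in either case $R = 0$.
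\end{enumerate}
\end{theorem}

\begin{proof}
The case of trivial $\Gamma$ is clear. Minimal zero-sum sequences over $C_2^2$ have length at most three, and a zero-sum sequence of length two or three with nonzero terms is minimal. Hence (a) implies that $R$ is admissible.

Suppose that (a) does not hold and that $R$ is admissible. For $\sigma \in \Gamma$, the sequence $S'_{a,g}$ of Lemma \ref{3.1} is a twist of $S_{a,g}$ with defect
\[
\{\sigma,a\} + \{\sigma,g-a\} + \{\sigma^{-1},\sigma g\} = \{1,g\} = 0 \,.
\]
By Lemmas \ref{2.2} and \ref{3.1}, every element of $\Gamma$ is $\pm 1$ or a transvection. If $G$ has a transvection at all, then $-1$ is the identity or a transvection. Hence $\Gamma = \{\pm 1\}$ or $\Gamma$ is a transvection group. For these groups, the assertion follows from Lemma \ref{3.2} and Propositions \ref{3.3}, \ref{3.4}, and \ref{3.5}.
\end{proof}

\section{Galois extensions with Property N} \label{4}

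Let $L/K$ be a Galois extension of number fields and let $G$ be the class group of $L$. Let $\Gamma$ be the image of $\Gal(L/K)$ in $\Aut(G)$, and let $M$ be the fixed field of the kernel of this action. We define
\[
\mathsf e(L/K) = \Big( \mc O_K^\times \cap \Nm_{L/K}(L^\times) \ : \ \Nm_{M/K}\big(\mc O_M^\times \cap \Nm_{L/M}(L^\times)\big) \Big) \,.
\]
The next result connects this index with the twists of Section \ref{3}.

\begin{proposition} \label{4.1}~
\begin{enumerate}
\item There is a subgroup $R \subset H_1(\Gamma,G)$ of index $\mathsf e(L/K)$ such that $L/K$ has Property {\rm N} if and only if $R$ is admissible.
\item $L/K$ has Property $\mathrm N^*$ if and only if $H_1(\Gamma,G)$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
The integral ideals with the same norm as a product $\mf p_1 \cdot \ldots \cdot \mf p_\ell$ of prime ideals are the ideals $(\sigma_1\mf p_1) \cdot \ldots \cdot (\sigma_\ell\mf p_\ell)$ with $\sigma_i \in \Gal(L/K)$. As every class contains a prime ideal, this gives the second statement.

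Let $\mc I_K$ and $\mc I_M$ be the groups of fractional ideals of $L$ with trivial norm to $K$ and to $M$. They are generated by the ideals $\mf a^{-1}\sigma\mf a$, with $\sigma$ in $\Gal(L/K)$ and in $\Gal(L/M)$ respectively. In particular, $\mc I_M$ lies in the group $\mc P$ of principal ideals. We set
\[
L^1 = \{\gamma \in L^\times \colon \Nm_{L/K}(\gamma) = 1\} \quad \text{and} \quad \mc P^1 = \{\gamma\mc O_L \colon \gamma \in L^1\} \,,
\]
and we write $\mc I_K/\mc P^1$ additively. The class of $\mf a^{-1}\sigma\mf a$ in this group depends only on $\sigma$ and $g = [\mf a]$, and we denote it by $c(\sigma,g)$. The map $c$ satisfies the relations \eqref{relations}. In particular,
\begin{equation} \label{kernel}
c(\sigma\tau,g) = c(\sigma,g) + c(\tau,g) \quad \text{for all} \ \sigma \in \Gal(L/K) \ \text{and} \ \tau \in \Gal(L/M) \,.
\end{equation}
Hence $c$ induces an epimorphism $\psi \colon B \to \mc I_K/\mc P^1\mc I_M$, whose composite with the class map to $G$ is $\partial$. Thus $R = \Ker(\psi)$ lies in $H_1(\Gamma,G)$, and
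\[
H_1(\Gamma,G)/R \cong (\mc I_K \cap \mc P)/\mc P^1\mc I_M \,.
\]
Let $E_K$ and $E_M$ be the groups of all $\gamma \in L^\times$ whose norm to $K$, respectively to $M$, is a unit. Both contain $\mc O_L^\times$, and so the group on the right is isomorphic to
\[
E_K/L^1E_M \cong \Nm_{L/K}(E_K)/\Nm_{L/K}(E_M) \,.
\]
Its order is $\mathsf e(L/K)$.

Suppose that $R$ is admissible. Let $\alpha, \beta \in \mc O_L$ have the same norm, with $\alpha$ irreducible. The class sequence of $\beta$ is a twist of that of $\alpha$. Its defect lies in $R$ because $\alpha^{-1}\beta \in L^1$. Hence $\beta$ is irreducible.

Suppose that $R$ is not admissible. Then some minimal zero-sum sequence $U = g_1 \cdot \ldots \cdot g_\ell$ has a non-minimal twist with defect in $R$. If there is $h \in G \setminus \langle g_1, \ldots, g_\ell \rangle$, we replace $g_1$ with the two terms $h$ and $g_1 - h$ and give both the weight of $g_1$. A zero-sum subsequence contains both new terms or neither, so the new sequence is minimal. Its twist has the same defect as before and is still not minimal. Repeating this, we may suppose that $g_1, \ldots, g_\ell$ generate $G$.

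We lift the weights to $\sigma_1, \ldots, \sigma_\ell \in \Gal(L/K)$. Then $\sum_i c(\sigma_i,g_i)$ lies in $\mc P^1\mc I_M/\mc P^1$. This group is generated by the values of $c$ on $\Gal(L/M) \times G$, where $c$ is a homomorphism in each variable. Since the $g_i$ generate $G$, there are $\tau_1, \ldots, \tau_\ell \in \Gal(L/M)$ with
\[
\sum_i c(\tau_i,g_i) = -\sum_i c(\sigma_i,g_i) \,.
\]
By \eqref{kernel}, we get $\sum_i c(\sigma_i\tau_i,g_i) = 0$. Choose prime ideals $\mf p_i \in g_i$ and let $\alpha$ generate their product. Then
\[
(\sigma_1\tau_1\mf p_1) \cdot \ldots \cdot (\sigma_\ell\tau_\ell\mf p_\ell) = \gamma\alpha\mc O_L \quad \text{for some} \ \gamma \in L^1 \,.
\]
The integers $\alpha$ and $\gamma\alpha$ have the same norm. The first is irreducible. The second is not, because the $\tau_i$ act trivially on $G$.
\end{proof}

We can now state our main result.

\begin{theorem} \label{4.2}
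A Galois extension $L/K$ of number fields has Property {\rm N} if and only if one of the following conditions holds. In {\rm (c)} and {\rm (d)}, we write $|G| = 2^r$ and $|\Gamma| = 2^k$ and use the notation of Lemma \ref{3.2}.
\begin{enumerate}
\item[(a)] $\Gamma$ is trivial or $G \cong C_2^2$.
\item[(b)] $\Gamma = \{\pm 1\}$ and $\mathsf e(L/K) = (G:2G)$.
\item[(c)] $\Gamma$ is a transvection group of type {\rm (I)} and $\mathsf e(L/K) = 2^{k(r-1) - k(k+1)/2}\,|D \cap 2G|$.
\item[(d)] $\Gamma$ is a transvection group of type {\rm (II)} and $\mathsf e(L/K) = 2^{k(r-1)-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $R$ of Proposition \ref{4.1} vanishes if and only if $\mathsf e(L/K) = |H_1(\Gamma,G)|$. Now apply Theorem \ref{3.6} and insert the orders from Propositions \ref{3.3}, \ref{3.4}, and \ref{3.5}.
\end{proof}

\begin{corollary} \label{4.3}~
\begin{enumerate}
\item A Galois extension $L/K$ has Property $\mathrm N^*$ if and only if $\Gamma$ is trivial, or $G \cong C_2^2$, or $|G|$ is odd and $\Gamma = \{\pm 1\}$.
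\item A Galois extension $L/\Q$ has Property {\rm N} if and only if it has Property $\mathrm N^*$, or $\mathsf e(L/\Q) = 2$ and one of the following conditions holds.
\begin{enumerate}
\item $\Gamma = \{\pm 1\}$ and the Sylow $2$-subgroup of $G$ is cyclic.
\item $|G| = 8$ and $\Gamma$ is generated by a transvection different from $-1$.
\item $G \cong C_2^3$ and $\Gamma$ is the pointwise stabilizer of a subgroup of index two.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
We may suppose that $\Gamma$ is nontrivial and $G \not\cong C_2^2$. By Theorem \ref{3.6} and Proposition \ref{4.1}, both properties require that $\Gamma$ be $\{\pm 1\}$ or a transvection group. For such $\Gamma$, Property $\mathrm N^*$ means that $H_1(\Gamma,G) = 0$, and Property N over $\Q$ means that $|H_1(\Gamma,G)| = \mathsf e(L/\Q)$. The index $\mathsf e(L/\Q)$ divides both $2$ and $|H_1(\Gamma,G)|$. So it remains to find the cases with $|H_1(\Gamma,G)| \le 2$.

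For $\Gamma = \{\pm 1\}$, this is immediate from Proposition \ref{3.3}. In type (II), we have $2 \le k \le r-1$, and the order is at least $8$. In type (I), we have $k \le r-1$. If $r = 2$, then $G \cong C_4$ and $\Gamma = \{\pm 1\}$. If $r \ge 4$, the order is at least $4$. If $r = 3$, it equals $2\,|D \cap 2G|$. For $k = 1$, the intersection is trivial if and only if the transvection differs from $-1$. For $k = 2$, it is trivial if and only if $2G = 0$.
\end{proof}

\begin{remark} \label{4.4}
Let $L$ be a quadratic field with $2G \ne 0$. Then $\Gamma = \{\pm 1\}$ and $M = L$. Thus $\mathsf e(L/\Q) = 2$ if and only if $-1$ is the norm of an element of $L$ but not of a unit. So Corollary \ref{4.3} contains the quadratic case, which was settled in \cite{Bu-Da67}.
\end{remark}

\section{On non-Galois extensions} \label{5}

If $L/K$ is not Galois, then prime ideals above the same prime of $K$ can have different norms. Hence elements of equal norm need not have the same number of prime ideal factors. Property $\mathrm N^*$ can hold nevertheless.

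Let $G$ be the class group and $H$ the Hilbert class field of $L$. The Artin map identifies $G$ with $A = \Gal(H/L)$, which we write multiplicatively.

\begin{theorem} \label{5.1}
Let $L/K$ be any extension of number fields.
\begin{enumerate}
\item If $L/K$ has Property $\mathrm N^*$, then $H/K$ is Galois.
\item If $|G| \le 3$ or $G \cong C_2^2$, then the converse holds.
\item Suppose that $H/K$ is Galois, that the ramification indices of the prime ideals of $L$ over $K$ are coprime to $|G|$, and that $G$ is not a $2$-group with a direct summand of order two. Then $L/K$ has Property $\mathrm N^*$ if and only if both of the following conditions hold.
\begin{enumerate}
\item If $x \in A$ and $A'$ is a conjugate of $A$ in $\Gal(H/K)$, then $x \in A'$ or $\langle x \rangle \cap A' = 1$.
\item If $x, y \in A$ are conjugate in $\Gal(H/K)$, then $y = x$, or $|G|$ is odd and $y = x^{-1}$.
\end{enumerate}
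\end{enumerate}
\end{theorem}

\begin{proof}
We start with a construction. Let $\Omega/K$ be a finite Galois extension containing $H$, let $x \in \Gal(\Omega/L)$, and let $\tau \in \Gal(\Omega/K)$. Let $f \ge 1$ be minimal with $\tau x^f\tau^{-1} \in \Gal(\Omega/L)$. By Chebotarev's theorem, there are primes $\mf P$ and $\mf P'$ of $\Omega$, unramified over $K$, with Frobenius automorphisms $x$ and $x^{-1}$. Let $\mf p, \mf p', \mf q, \mf q'$ be the primes of $L$ below $\mf P, \mf P', \tau\mf P, \tau\mf P'$. Then $[\mf p] = -[\mf p']$ corresponds to the restriction of $x$ to $H$, and $[\mf q] = -[\mf q']$ to that of $\tau x^f\tau^{-1}$. Moreover,
\begin{equation} \label{norms}
\Nm_{L/K}(\mf q) = \Nm_{L/K}(\mf p^f) \quad \text{and} \quad \Nm_{L/K}(\mf q\mf q') = \Nm_{L/K}\big((\mf p\mf p')^f\big) \,.
\end{equation}
If $[\mf q] \ne 0$, then $\mf q\mf q'$ has an irreducible generator. So Property $\mathrm N^*$ implies that
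\begin{equation} \label{principal}
[\mf q] = 0 \quad \text{whenever} \quad f > 1 \ \text{or} \ [\mf p] = 0 \,.
\end{equation}

\smallskip
1. Let $x \in \Gal(\Omega/H)$. Then $\mf p$ is principal, and so is $\mf q$ by \eqref{principal}. The first equation in \eqref{norms} now forces $f = 1$. Hence $\tau x\tau^{-1} \in \Gal(\Omega/H)$, and this subgroup is normal.

\smallskip
2. Let $H/K$ be Galois. For a prime ideal $p$ of $K$, let $f_p$ be its residue degree in $H$. A prime $\mf p$ of $L$ above $p$ has residue degree $\ord([\mf p])$ in $H/L$, whence
\begin{equation} \label{degree}
\Nm_{L/K}(\mf p) = p^{f_p/\ord([\mf p])} \,.
\end{equation}
If $\alpha\mc O_L = \mf p_1 \cdot \ldots \cdot \mf p_\ell$, then the cross number $\mathsf k(\alpha) = \sum_i 1/\ord([\mf p_i])$ therefore depends only on $\Nm_{L/K}(\alpha)\mc O_K$. On irreducible elements, $\mathsf k$ takes only the value $1$ if $|G| \le 2$, the values $2/3$ and $1$ if $|G| = 3$, and the values $1$ and $3/2$ if $G \cong C_2^2$. In each case, a product of two or more irreducibles has a larger value.

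\smallskip
3. $\Rightarrow$: We apply the construction with $\Omega = H$. Then \eqref{principal} gives (a). To prove (b), let $g \in G$ be nonzero and suppose that conjugation by $\tau \in \Gal(H/K)$ maps $g$ to $g' \in G$. It induces an isomorphism $\sigma \colon \langle g \rangle \to \langle g' \rangle$.

\smallskip
\noindent
CASE 1: $|G|$ is odd. By \eqref{norms} with $f = 1$, conjugate classes contain prime ideals of equal norm. Let $S$ be zero-sum free, and let $S'$ have the same sum and arise from $S$ by replacing terms with conjugates in $G$. Appending terms as in the proof of Lemma \ref{2.2}, we deduce from Property $\mathrm N^*$ that $\Sigma(S') \subset \Sigma(S)$.

Let $a \in \langle g \rangle$ with $2a = g$. If $g' \notin \langle g \rangle$, then $S = a \cdot a \cdot g'$ is zero-sum free, and we take $S' = (\sigma a) \cdot (\sigma a) \cdot g$. It follows that $\sigma a$ lies in $\langle g \rangle$ or in $g' + \langle g \rangle$. Both are impossible because $g' = 2\sigma a$. Hence $\sigma$ is an automorphism of $\langle g \rangle$, and Lemma \ref{3.1}, applied to this group, gives $g' = \pm g$.

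\smallskip
\noindent
CASE 2: $|G|$ is even. Let $D \subset G$ correspond to $A \cap \tau^{-1}A\tau$. Then $D \ne 0$, and by (a) no element outside $D$ has a nonzero multiple in $D$. Assume that $D \ne G$. Let $h \notin D$ and let $q$ be a prime number with $qh \in D$. Then $qh = 0$ and $q(h+d) = 0$ for all $d \in D$, whence $qD = 0$. This holds for every prime $q$ dividing $(G:D)$, and so $G$ is a $2$-group with $2D = 0$. It follows that $D \cap 2G = 0$. Thus each nonzero element of $D$ generates a direct summand of order two, contrary to our assumption.

Hence $\tau$ normalizes $A$. It restricts to an automorphism of $L$, which acts on $G$ by conjugation with $\tau$. Let $K_0$ be the fixed field of $\Aut(L/K)$. The Galois extension $L/K_0$ inherits Property $\mathrm N^*$, and Corollary \ref{4.3}.1 yields $g' = g$.

\smallskip
$\Leftarrow$: We first show the following assertion.

\begin{enumerate}
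\item[{\bf A.}] The classes of two primes of $L$ above the same prime $p$ of $K$ have coprime orders or are conjugate in $\Gal(H/K)$.
\end{enumerate}

{\it Proof of} {\bf A.} Let the two primes lie below the primes $\mf P$ and $\tau\mf P$ of $H$. Let $Z$ be the decomposition group and $I$ the inertia group of $\mf P$ over $K$, and let $\varphi$ be the Frobenius generator of $Z/I$. Since $H/L$ is unramified, $|I|$ is coprime to $|G|$. The two classes correspond to $x$ and $\tau y\tau^{-1}$, where
\[
\langle x \rangle = Z \cap A \quad \text{and} \quad \langle y \rangle = Z \cap \tau^{-1}A\tau \,.
\]
If $x$ and $y$ have orders $n$ and $n'$, their images in $Z/I$ are $\varphi^{f_p/n}$ and $\varphi^{f_p/n'}$.

Suppose that $m = \gcd(n,n') > 1$. Then $x^{n/m}$ and $y^{n'/m}$ have order $m$ and the same image in $Z/I$. By the Schur--Zassenhaus theorem, they are conjugate under $I$. Changing $\tau$ within $\tau I$, we may suppose that they are equal. Then (a) gives $x \in \tau^{-1}A\tau$ and $y \in A$. Hence $n = n' = m$ and $x = y$, which proves {\bf A}.

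\smallskip
By a \emph{packet} we mean the set of primes of $L$ above a given $p$ whose classes have a given order $n$. By {\bf A} and (b), the classes in a packet are equal up to sign, and they are equal if $|G|$ is even. Different packets above $p$ have coprime orders.

Let $\alpha$ be irreducible and let $\beta \in \mc O_L$ have the same norm up to a unit. Let $a_{p,n}$ and $b_{p,n}$ count the prime factors of $\alpha$ and $\beta$ in each packet, with multiplicity. By \eqref{degree},
\[
\sum_n \frac{a_{p,n}}{n} = \sum_n \frac{b_{p,n}}{n} \quad \text{for all} \ p \,, \quad \text{and hence} \quad a_{p,n} \equiv b_{p,n} \bmod n \,.
\]

Suppose that $a_{p,n} < n$ for all packets. Then $b_{p,n} \ge a_{p,n}$, and so equality holds throughout. Thus the class sequence of $\beta$ equals that of $\alpha$, or $|G|$ is odd and it arises by changing the signs of a subsequence $S$ with $2\s(S) = 0$. In the latter case $\s(S) = 0$, so that all signs or none are changed. Hence $\beta$ is irreducible.

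Suppose that $a_{p,n} \ge n$ for some packet. If $n \ge 3$, two of these factors with opposite classes would give a proper divisor of $\alpha$. So for every $n$ they all lie in one class, and $\alpha\mc O_L$ is the product of exactly $n$ of them. It follows that $\beta\mc O_L$ is the product of exactly $n'$ primes from a single packet of order $n'$. If they lie in one class, then $\beta$ is irreducible. Otherwise $n'$ is odd and the class sequence is $g^u(-g)^{n'-u}$ with $0 < u < n'$. Its sum is $2ug \ne 0$, which is impossible.
\end{proof}

\begin{remark} \label{5.2}
Let $\theta^3 = \theta + 1$ and $L = \Q(\sqrt{-115}, \theta)$. This sextic field is not Galois over $\Q$, because it does not contain $\sqrt{-23}$. By \cite{Ya97}, the maximal unramified extension of $\Q(\sqrt{-115})$ is $\Q(\sqrt 5, \sqrt{-23}, \theta)$. This field is quadratic over $L$, so it is the Hilbert class field of $L$, and it is Galois over $\Q$. By Theorem \ref{5.1}.2, $L/\Q$ has Property $\mathrm N^*$ and hence Property N.
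\end{remark}

\begin{problem} \label{5.3}~
\begin{enumerate}
\item Characterize Property $\mathrm N^*$ for the non-Galois extensions not covered by Theorem \ref{5.1}. Is $H/K$ necessarily Galois if only Property N is assumed?
\item Theorem \ref{4.2} decides Property N for every given Galois extension. Which transvection groups occur in an extension whose index $\mathsf e(L/K)$ has the value required there?
\end{enumerate}
\end{problem}

\end{document}
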